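\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
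\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\sub}{\subseteq}

\title{On groups and fields interpretable in $1$-h-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every group interpretable in a $1$-h-minimal field $K$ is canonically a $\CC^\infty$ Lie group over $K$, and also over the residue fields of suitable definable coarsenings of the valuation. We deduce that an interpretable field is either internal to $RV$ or definably isomorphic to a finite extension of one of these fields, and that an interpretable definably semisimple group embeds in a product of linear groups modulo an $RV$-internal normal subgroup. Nothing is assumed about the structure induced on $RV$. We also show that a finite definable atlas need not exist, even for a definable group.
\end{abstract}

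\maketitle

\section{Introduction}
Hensel minimality \cite{CHR,CHRV} is a tameness condition on valued fields of characteristic $0$. It holds in all pure henselian such fields and in many of their expansions. Building on Pillay's work on o-minimal and $p$-adic groups \cite{Pil1,Pil2}, Acosta L\'opez and Hasson \cite{AH} proved that a group definable in a $1$-h-minimal field $K$ is a \emph{weak} $\CC^k$ Lie group for each finite $k$. Here ``weak'' means that the finitely many charts are only required to be \'etale over $K^n$. They deduced that infinite definable fields are finite extensions of $K$. They asked whether weak manifolds are really needed, and whether the classification of fields extends to interpretable fields under additional hypotheses on the sort $RV$.

In this paper we extend their main theorem to all interpretable groups, and answer both questions. The dimension of an interpretable set is the largest $r$ such that a ball of $K^r$ injects definably into it. Our first result is the following (Proposition \ref{lie} and Corollary \ref{correspondence}).

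\begin{introtheorem}\label{T1}
Let $K$ be an $\aleph_0$-saturated $1$-h-minimal field and $G$ an interpretable group of dimension $r$. There is a definable bijection from $\CO^r$ onto a subgroup of $G$ whose translates form a $\CC^\infty$ atlas, making $G$ a Lie group over $K$. This is the only $r$-dimensional Lie structure on $G$ with definable charts. Every definable homomorphism of interpretable groups is $\CC^\infty$, and its germ at the identity is determined by its derivative.
\end{introtheorem}

The atlas is a definable family of charts. It cannot in general be replaced by a finite one, even if $G$ is an elliptic curve over an algebraically closed valued field (Example \ref{elliptic}). So the word ``weak'' cannot be deleted from \cite[Theorem 1]{AH}.

Theorem \ref{T1} says nothing about groups of dimension $0$, and there are many of these. For instance, $\mathbb C((s))((t))$ with its rank two valuation interprets $\mathbb C((s))$, which has dimension $0$ and is not internal to $RV$. To deal with them we use several Lie structures at once. Call a prime ideal $\fp$ of the valuation ring $\CO$ \emph{admissible} if it is definable, is not maximal, and contains no nonzero integer. Let $L_\fp$ be the fraction field of $\CO/\fp$, that is, the residue field of the corresponding coarsening. Thus $L_0=K$. We show that $L_\fp$ is $1$-h-minimal and prove Theorem \ref{T1} over every $L_\fp$. This leads to the classification of interpretable fields, with no hypothesis on $RV$ (Proposition \ref{fields}).

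\begin{introtheorem}\label{T2}
Let $F$ be a field interpretable in a $1$-h-minimal field. Then exactly one of the following holds:
\begin{enumerate}
\item $F$ is $RV$-internal;
\item $F$ is definably isomorphic to a finite extension of $L_\fp$, for a unique admissible $\fp$.
\end{enumerate}
\end{introtheorem}

In mixed characteristic, ``$RV$-internal'' refers to the sorts $RV_{|N|}$, $N\geq 1$. Arbitrary expansions of $RV$ preserve $1$-h-minimality \cite[\S4]{CHR}, so nothing more can be said about the first case in general. In concrete cases one can go on. We show that a field interpretable in $k((t))$, for any $k$ of characteristic $0$, is a finite extension of $k((t))$ or is interpretable in $k$ (Corollary \ref{laurent}).

Our second application concerns \emph{definably semisimple} groups, those with no infinite definable abelian normal subgroup (Proposition \ref{semisimple}).

\begin{introtheorem}\label{T3}
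Let $G$ be a definably semisimple group interpretable in an $\aleph_0$-saturated $1$-h-minimal field. Then $G$ has a largest $RV$-internal definable normal subgroup $G_0$, and $G/G_0$ embeds definably in a finite product $\prod_i\GL_{r_i}(L_{\fp_i})$, with the $\fp_i$ admissible.
\end{introtheorem}

Gismatullin, Halupczok and Macpherson \cite{GHM} classified the definably simple groups living in the valued field sort, and left the interpretable case open. Together with their theorem, Theorem \ref{T3} settles that case up to $RV$-internal groups (Corollary \ref{simple}).

The closest earlier results are due to Halevi, Hasson and Peterzil. For V-minimal, power bounded $T$-convex and $p$-adically closed fields, they classified interpretable fields \cite{HHP1} (see also \cite[\S6]{HR}), constructed infinitesimal subgroups \cite{HHP2}, and used adjoint representations to describe semisimple groups \cite{HHP3}. Their arguments use dp-minimality, and in those settings they obtain more, since they identify the $RV$-internal part and split it off. Johnson constructed manifold topologies on groups interpretable in $p$-adically closed fields \cite{Joh1} and on groups definable in t-minimal theories \cite{Joh2}.

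We borrow two ideas. Building a subgroup from a subset of maximal rank that injects into a given sort comes from \cite{HHP1,HHP2}. Linearizing a field by differentiating its multiplication comes from \cite{OPP} and \cite{AH}. In place of dp-rank we use the fact that a map from a suitably generic box in $K^m$ to a quotient of $K^n$ is constant in at least $m-n$ directions, across the whole box (Proposition \ref{directions}).

\subsection{Structure of the paper}
Section \ref{prelim} collects the results we quote. Section \ref{free} studies generic boxes, and Section \ref{residue} the fields $L_\fp$. The Lie structures are constructed in Section \ref{groups}. In Section \ref{curves} we show that, in the absence of abelian normal subgroups, a group that is discrete in all these structures is $RV$-internal. Fields are treated in Section \ref{fields-section} and semisimple groups in Section \ref{semisimple-section}. Section \ref{examples} contains two counterexamples.

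\section{Preliminaries}\label{prelim}
In this section we fix notation and state the facts used later. Unless we say otherwise, $K$ is an $\aleph_0$-saturated $1$-h-minimal field of characteristic $0$. The valuation $|\cdot|$ is written multiplicatively, with ring $\CO$ and maximal ideal $\CM$. For tuples, $|x|=\max_i|x_i|$. For $\lambda\leq 1$ let $RV_\lambda=K/(1+\{x:|x|<\lambda\})$, and let $\rv:K\to RV=RV_1$ be the quotient map.

An \emph{interpretable} set is a quotient $X/E$ of a definable $X\sub K^n$ by a definable equivalence relation. Definability allows parameters and refers to $K^{eq}$, as does $\dcl$, while $\acl$ is taken in the sort $K$. For $A\sub K$ put
\[A^+=A\cup\textstyle\bigcup_{N\geq 1}RV_{|N|}.\]
A set is \emph{$RV$-internal} if it is the image of a definable subset of some $RV_{|N|}^l$ under a definable map.

Recall that $1$-h-minimality means the following. If $X\sub K$ is definable over $A^+$ and one element of $RV_\lambda$, then there are a finite $A$-definable $C\sub K$ and an integer $N\geq1$ such that $C$ \emph{$|N|\lambda$-prepares} $X$. That is, $x\in X\Leftrightarrow y\in X$ whenever $|x-y|<|N|\lambda|x-c|$ for all $c\in C$. Only finitely many parameters are involved, so it is enough to check this in one $\aleph_0$-saturated model.

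The $\CO$-submodules of $K$ are linearly ordered by inclusion. Let $\fn=\bigcap_{N\geq1}N\CM$, the largest prime ideal containing no nonzero integer. In residue characteristic $0$ it is $\CM$. In mixed characteristic it is not definable, by saturation. In both cases $\fn\neq0$, and the admissible primes are the definable primes $\fp\subsetneq\fn$. For a prime $\fq$, the localization $\CO_\fq$ is a valuation ring with maximal ideal $\fq$.

\begin{fact}\label{hmin}
Let $A\sub K$.
\begin{enumerate}
\item If $W\sub K\times RV_{|n|}^l$ is $A^+$-definable, there are a finite $A$-definable $C$ and $N\geq 1$ such that $W_x=W_y$ whenever $|x-y|<|N||x-c|$ for all $c\in C$.
\item $\acl(A)=\acl(A^+)=K\cap\dcl(A^+)$.
\item If $0\neq\fq\sub\fn$ is prime, the expansion of $K$ by $\CO_\fq$ is $1$-h-minimal with respect to the valuation ring $\CO_\fq$.
\item Suppose the residue characteristic is $0$, $f:K\to K$ is $A^+$-definable, and $B$ is an open ball disjoint from $\acl(A)$. Then $f'$ and $f''$ exist on $B$ and have constant valuation, $f(B)$ is a point or an open ball, and for $x,y\in B$,
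\[|f(y)-f(x)|=|f'(x)||y-x|,\qquad |f(y)-f(x)-f'(x)(y-x)|\leq|f''(x)||y-x|^2.\]
\end{enumerate}
\end{fact}
For (1) and (2) see \cite[\S2.3]{CHRV}, for (3) see \cite[Theorem 2.2.8]{CHRV}, and for (4) see \cite[Lemma 2.8.5, Corollary 3.1.6, Theorem 3.2.2]{CHR}.

As $\CO/\fn$ is infinite, some coset $z+\fn\sub\CO$ avoids the set $C$ in (1), and $W_x$ is constant on that coset. In the situation of (3) we write $K^\fq$ for a monster model extending $(K,\CO_\fq)$, regarded as a valued field by means of $\CO_\fq$. It has residue characteristic $0$.

A point of $K^n$ is \emph{generic over $A$} if its coordinates are $\acl$-independent over $A$. We call a map \emph{smooth}, or $\CC^\infty$, if it and all its iterated partial derivatives are strictly differentiable. Smooth maps are closed under composition.

\begin{fact}[{\cite[\S\S2, 3, 5 and Theorem 2]{AH}}]\label{AH}
\leavevmode
\begin{enumerate}
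\item $K$ is a geometric structure. A definable $X\sub K^n$ has dimension $n$ if and only if it has interior. In general $\dim X$ is the largest $r$ such that a ball of $K^r$ injects definably into $X$.
\item A definable function on an open subset of $K^n$ is strictly differentiable on a dense open set.
\item If $f,g$ are definable strictly differentiable morphisms of definable strictly differentiable local Lie groups, the local dimension of $\{f=g\}$ at the identity is $\dim\ker(f'(1)-g'(1))$.
\end{enumerate}
\end{fact}

Let $A$ be finite and $b$ generic over $A$. By (1), every $A$-definable set containing $b$ is a neighborhood of $b$. By (2), applied to all iterated partial derivatives, and by saturation, every $A$-definable function defined at $b$ is smooth on a ball around $b$.

\section{Free tuples}\label{free}
In this section we study definable maps on boxes all of whose points are generic. \textbf{Here $K$ is a monster model of residue characteristic $0$}, and $A\sub K$ is small.

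\begin{definition}
For $a\in(K^\times)^m$ let $P(a)=\prod_i a_i(1+\CM)$. We say that $a$ is \emph{free over $A$} if every point of $P(a)$ is generic over $A$. For $x\in\CM^m$ put $a[x]=(a_i(1+x_i))_i$. For a map $h$ on $P(a)$ put $h_a(x)=h(a[x])$.
\end{definition}
Note that $P(a)$ is definable over $RV$.

\begin{lemma}\label{type}
The following are equivalent:
\begin{enumerate}
\item $a$ is free over $A$;
\item $P(a_i)\cap\acl(Aa_1\dots a_{i-1})=\emptyset$ for all $i$;
\item all points of $P(a)$ have the same type over $A^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (2). Assume (2), write $a=(a',a_m)$, and let $Z\ni a$ be $A^+$-definable. By Fact \ref{hmin}(1), $P(a_m)\sub Z_{a'}$. This inclusion is a formula in $\tp(a'/A^+)$, so by induction on $m$ it holds at all points of $P(a')$. Hence $P(a)\sub Z$, proving (3). Finally, (3) implies that $P(a)$ meets no $A$-definable set with empty interior, which is (1).
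\end{proof}

So freeness does not depend on the order of the coordinates, and $(a,b)$ is free over $A$ if and only if $a$ is free over $A$ and $b$ is free over $Aa$. By (2) and saturation, a definable set of units meeting infinitely many residue classes contains the coordinates of arbitrarily long free tuples.

\begin{lemma}\label{heir}
Let $K_0\prec K$ and $K_0\sub A$. If $b$ is free over $K_0$ and $\tp(b/A)$ is an heir of $\tp(b/K_0)$, then $b$ is free over $A$.
\end{lemma}
\begin{proof}
For a definable family $(Z_c)$, the statement ``$Z_c$ has empty interior and meets $P(b)$'' is first order in $(b,c)$. If it holds for some $c$ in $A$, it holds for some $c$ in $K_0$.
\end{proof}

The next lemma substitutes for definable Skolem functions.

\begin{lemma}\label{skolem}
Let $a$ be free over $A$, and let $Z\sub K^n$ be nonempty and $(Aa)^+$-definable. There is a tuple $c$ such that $a$ is free over $Ac$ and $Z$ has a point in $\acl(Aca)$.
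\end{lemma}
\begin{proof}
Choosing one coordinate at a time, we may assume $n=1$. Let $z\in Z$, with $z\notin\acl(Aa)$ as otherwise we are done. Take a nonempty finite $C\sub\acl(Aa)$ preparing $Z$, and $d\in C$ nearest to $z$. Then $d+P(z-d)\sub Z$. If $P(z-d)$ meets $\acl(Aa)$, no new parameter is needed. Otherwise $(a,z-d)$ is free over $A$, and we take $c=z-d$.
\end{proof}

Let $a$ be free over $A$. A function $\varphi:\CM^m\to K$ is \emph{regular} (for $a$ over $A$) if $\varphi=c\,h_a$ for some $c\in K$ and some $A^+$-definable $h:P(a)\to K$. By Lemma \ref{type}, $|\varphi|$ is then constant. We write $e_i$ for the standard basis vectors.

\begin{lemma}\label{estimates}
If $\varphi$ is regular, its partial derivatives exist and are regular. For $x,y\in\CM^m$ and $u\in\CM$:
\begin{enumerate}
\item $|\varphi(x+ue_i)-\varphi(x)|=|\partial_i\varphi||u|$, and $\varphi(x+\CM e_i)=\varphi(x)+\partial_i\varphi(x)\CM$;
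\item $|\partial_i\varphi|\leq|\varphi|$, and $|\varphi(x)-\varphi(y)|\leq|\varphi||x-y|$;
\item $|\varphi(x+ue_i)-\varphi(x)-u\,\partial_i\varphi(x)|\leq|\varphi||u|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By freeness, Fact \ref{hmin}(4) applies on every coordinate line of $P(a)$. This gives the first assertion and (1). If $\varphi\neq0$ then $\varphi$ never vanishes, so (1) forces $|\partial_i\varphi|\leq|\varphi|$. Changing one coordinate at a time gives the rest of (2). Now $|\partial_i^2\varphi|\leq|\varphi|$, and (3) follows from Fact \ref{hmin}(4).
\end{proof}

\begin{lemma}\label{rank}
Let $a\in K^m$ be free over $A$ and $b\in\acl(Aa)^n$. There is a set $J$ of at least $m-n$ indices such that the subtuple $a_J$ is free over $Ab$ and $a\in\acl(Aba_J)$.
\end{lemma}
\begin{proof}
By induction we may assume $n=1$ and $b\notin\acl(A)$. By Fact \ref{hmin}(2), $b=h(a)$ for a nonconstant $A^+$-definable $h$ on $P(a)$. Choose $i$ with $|\partial_ih_a|$ maximal, and let $J$ consist of the other indices. By Lemma \ref{estimates}(1), $h$ takes values in $b+\partial_ih_a(0)\CM$, and maps each line of $P(a)$ in direction $i$ bijectively onto this ball. So each $z'\in P(a_J)$ extends to a unique $z\in P(a)$ with $h(z)=b$. Then $z\in\acl(Abz')$. Since $z$ is generic over $A$, $z'$ is generic over $Ab$.
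\end{proof}

\begin{proposition}\label{directions}
Let $Y=X/E$ with $X\sub K^n$, all defined over $A$. Let $a\in K^m$ be free over $A$ and let $g:P(a)\to Y$ be $A^+$-definable. There are a set $J$ of at least $m-n$ indices and vectors $w^j\in\CO^m$ $(j\in J)$, with $w^j_i=\delta_{ij}$ for $i\in J$, such that the following holds. For all $j\in J$, $x\in\CM^m$ and $u\in\CM$ there is $y\in\CM^m$ with
\[g_a(y)=g_a(x),\qquad |y_i-x_i|=|uw^j_i|\text{ for all }i,\qquad |y-x-uw^j|\leq|u|\max(|u|,|x|).\]
\end{proposition}
\begin{proof}
By Lemmas \ref{skolem} and \ref{type}, after enlarging $A$ we can lift $g$ to an $A^+$-definable $s:P(a)\to X$. Lemma \ref{rank}, applied to $s(a)$, gives $J$ and an $A^+$-definable function $\psi$ with $\psi(a_J,s(a))=a$. We claim that for every $z\in P(a)$:
\begin{quote}
$a_J$ is free over $As(z)$, and $\psi(\cdot,s(z))$ is a section of the projection $P(a)\to P(a_J)$ which passes through $z$ and along which $s$ is constant.
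\end{quote}
For $z=a$ this follows from Lemma \ref{type} over $As(a)$. The assertion depends only on $\tp(z/A^+)$, so it holds for all $z$.

For $z=a[x]$ define $\Psi^x:\CM^J\to\CM^m$ by $a[\Psi^x(v)]=\psi(a_J[v],s(z))$. Each $1+\Psi^x_i$ is regular for $a_J$ over $As(z)$, and has valuation $1$. Put $w^j(x)=\partial_j\Psi^x(x_J)$ and $y=\Psi^x(x_J+ue_j)$. Then $g_a(y)=g_a(x)$, and Lemma \ref{estimates} gives
\[|w^j(x)|\leq1,\qquad |y_i-x_i|=|uw^j_i(x)|,\qquad |y-x-uw^j(x)|\leq|u|^2.\]
Finally, $w^j_i(x)=(a_j/a_i)(\partial_j\psi_i)(z_J,s(z))$ is regular for $a$ over $A$. So its valuation is constant and $|w^j(x)-w^j(0)|\leq|x|$. Take $w^j=w^j(0)$.
\end{proof}

\section{Residue fields of definable coarsenings}\label{residue}
We return to arbitrary residue characteristic. Let $\fp$ be admissible and $L=L_\fp=\CO_\fp/\fp$, with residue map $x\mapsto\bar x$. This is a nontrivially valued field of characteristic $0$, with valuation ring $\CO_L=\CO/\fp$. For a finite $A\sub K$ over which $\fp$ is defined, let $L_A$ be the structure on $L$ consisting of all $A$-definable subsets of its powers. It is $\aleph_0$-saturated.

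\begin{proposition}\label{L}
$L_A$ is $1$-h-minimal.
\end{proposition}
\begin{proof}
We may assume $\fp\neq0$. For $\lambda\leq1$ in the value group of $L$, the sort $RV_\lambda$ of $L$ is naturally a subset of that of $K$. Let $X\sub L$ be definable in $L_A$ over a tuple $\alpha$ from $L$, the sorts $RV_{|n|}$ and one element of $RV_\lambda$.

Choose lifts $a_i$ of the $\alpha_i$ successively, taking $a_i\in\acl(Aa_1\dots a_{i-1})$ whenever possible. Let $a'$ be the subtuple on which this was not possible. Then $a\in\acl(Aa')$, and $a'$ is free over $A$ in $K^\fp$, where $P(a')$ is the set of all lifts of $\bar a'$. The preimage of $X$ in $\CO_\fp$ is $|N|\lambda$-prepared by a finite $Aa$-definable set $C$. Enlarging $C$, we may assume that it is $Aa'$-definable and contains $0$.

The residue map preserves valuations on $\CO_\fp\setminus\fp$, and $|x-c|>|x|$ for $x\in\CO_\fp$, $c\notin\CO_\fp$. So the image $\bar C$ of $C\cap\CO_\fp$ in $L$ $|N|\lambda$-prepares $X$. The elements of $L$ belong to the sort $RV$ of $K^\fp$. By Lemma \ref{type}, $\bar C$ is therefore unchanged when $a'$ is replaced by another lift of $\bar a'$. Thus $\bar C$ is $\alpha$-definable in $L_A$.
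\end{proof}

\begin{definition}
For a nonempty interpretable set $Y$, let $\dim_\fp Y$ be the supremum of the $r$ such that a ball of $L_\fp^r$ injects definably into $Y$.
\end{definition}

\begin{lemma}\label{bounds}
Let $Y=X/E$ with $X\sub K^n$.
\begin{enumerate}
\item $\dim_\fp Y\leq n$.
\item If $Y$ is $RV$-internal then $\dim_\fp Y=0$.
\item If $Y$ is an interpretable group, then $\dim_\fp Y>0$ for at most $n$ admissible primes $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim_\fp Y\geq m$, then after rescaling there is a definable $g:\CO^m\to Y$ whose fibers are the cosets of $\fp^m$.

(1) Suppose $m>n$. In $K^\fn$ take a free tuple $a\in(\CO^\times)^m$, and apply Proposition \ref{directions} with $x=0$ and $u\in\fn\setminus\fp$. We get $y$ with $g_a(y)=g_a(0)$ and $y_j\notin\fp$, a contradiction.

(2) Suppose $m=1$, and let $\pi$ map a subset of $RV_{|N|}^l$ onto $Y$. Fact \ref{hmin}(1), applied to the relation $g(x)=\pi(\xi)$, shows that $g$ is constant on a coset of $\fn$. This is impossible, as $\fp\subsetneq\fn$.

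(3) Let $\fp_1,\dots,\fp_{n+1}$ be distinct, and let $f_i:\CO\to Y$ be definable with the cosets of $\fp_i$ as fibers. Apply Proposition \ref{directions} in $K^\fn$, as in (1), to $g(z)=f_1(z_1)\cdots f_{n+1}(z_{n+1})$. Fix $j\in J$ and put $I_i=\{u:uw^j_i\in\fp_i\}$. The $i$-th factors of $g_a(y)$ and $g_a(0)$ agree exactly when $u\in I_i$.

If $w^j_i\neq0$ then $I_i$ determines $\fp_i$: either both are zero, or $\fp_i=\{z\in\CO:zI_i\neq I_i\}$. So one of the $I_i$ is strictly smaller than all the others, and it is contained in $I_j=\fp_j\subsetneq\fn$. Hence for a suitable $u\in\fn$ exactly one factor changes. This contradicts $g_a(y)=g_a(0)$.
\end{proof}

\section{Interpretable Lie groups}\label{groups}
In this section we prove Theorem \ref{T1} over $L=L_\fp$, for a fixed admissible $\fp$. Parameter sets are finite and define all the data. Genericity over $A$, and the dimension of subsets of $L^m$, refer to $L_A$. By Proposition \ref{L}, Fact \ref{AH} and the remarks after it apply there.

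\begin{lemma}\label{slice}
Let $\Phi:U\to Y$ be $A$-definable, with $U\sub L^m$ and $Y$ interpretable. If $c\in U$ is generic over $A$ and the fiber of $\Phi$ through $c$ has dimension $d$, then $\dim_\fp Y\geq m-d$.
\end{lemma}
\begin{proof}
Work in $L_A$, where the fiber through $c$ is coded by an imaginary $e$. Let $J$ be the set of $j$ such that $c_j$ is not algebraic over $e,c_1,\dots,c_{j-1}$. Then $c$ is algebraic over $e,c_J$. By induction on the coordinates, using elimination of $\exists^\infty$, every $e$-definable subset of $L^J$ containing $c_J$ has dimension $|J|$. This applies to the projection of the fiber, so $|J|\leq d$.

There is an $A$-definable $W\ni c$ on which $x\mapsto(\Phi(x),x_J)$ has finite fibers. Take $z\in L$ generic over $c$, and so small that $c$ is the only point of its finite fiber within distance $|z|$ of $c$. By symmetry $c$ is generic over $z$, so all points near $c$ have the same property. Thus $x\mapsto(\Phi(x),x_J)$ is injective on a ball around $c$, and $\Phi$ is injective on the slice $x_J=c_J$ of that ball.
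\end{proof}

\begin{lemma}\label{retraction}
Let $r=\dim_\fp Y$, and let $U\sub L^r$, $V\sub L^s$ be open. Let $\Phi:U\times V\to Y$ be $A$-definable, with every $\Phi(\cdot,v)$ injective, and let $(a,b)\in U\times V$ be generic over $A$. There is a smooth definable map $\rho$ near $(a,b)$ with $\rho(a,b)=a$ and $\Phi(u,v)=\Phi(\rho(u,v),b)$.
\end{lemma}
\begin{proof}
Let $\tau(u,v,v')$ be the unique $u'$, if there is one, with $\Phi(u',v')=\Phi(u,v)$. The fiber through $(a,b)$ projects injectively to $V$, and by Lemma \ref{slice} it has dimension at least $s$. So it contains a point $(a',b')$ with $(a,b,b')$ generic. The tuple $(a',b',b)$ is interdefinable with $(a,b,b')$, hence also generic. So $\tau$ is defined and smooth near both, and we take $\rho(u,v)=\tau(\tau(u,v,b'),b',b)$.
\end{proof}

\begin{proposition}\label{lie}
Let $G$ be an interpretable group and $r=\dim_\fp G$. There is a definable bijection $\chi$ from $\CO_L^r$ onto a subgroup of $G$, with $\chi(0)=1$, such that:
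\begin{enumerate}
\item the induced group law $*$ on $\CO_L^r$ satisfies $|x*y-x|=|y|$;
\item the maps $g\chi$, for $g\in G$, form a smooth atlas making $G$ a Lie group over $L$.
\end{enumerate}
This is the only $r$-dimensional smooth Lie structure on $G$ with definable charts. Definable homomorphisms between interpretable groups are smooth for these structures.
\end{proposition}
\begin{proof}
Consider germs of definable maps $(L^s,b)\to(G,1)$. Write $\alpha\preceq\beta$ if $\alpha=\beta\circ\rho$ for a smooth definable germ $\rho$ preserving base points, and $\alpha\sim\beta$ if $\alpha\preceq\beta\preceq\alpha$. For a map $\psi$ into $G$ defined near $b$, define germs at $b$ by
\[(b\backslash\psi)(v)=\psi(b)^{-1}\psi(v),\qquad(\psi/b)(v)=\psi(v)\psi(b)^{-1}.\]
Fix an $A$-definable injection $\varphi$ of a ball of $L^r$ into $G$. Suppose $\psi$ is defined over $A'\supseteq A$, and $(a,b)$ is generic over $A'$. Apply Lemma \ref{retraction} to $\varphi(u)\psi(v)$ and to $\psi(v)\varphi(u)$, and set $u=a$. This gives
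\begin{equation}\label{compare}
\psi/b\preceq a\backslash\varphi,\qquad b\backslash\psi\preceq\varphi/a.
\end{equation}
In particular $a\backslash\varphi\sim\varphi/b$ whenever $(a,b)$ is generic over $A$. Passing through further independent generic points, we see that all the germs $a\backslash\varphi$ and $\varphi/a$, with $a$ generic over $A$, are equivalent. Fix one such $a$ and put $\chi(x)=\varphi(a)^{-1}\varphi(a+x)$. By \eqref{compare}, applied with a point generic over $A'$ and $b$,
\begin{equation}\label{universal}
b\backslash\psi\preceq\chi\quad\text{and}\quad\psi/b\preceq\chi\qquad\text{whenever $b$ is generic over $A'$.}
\end{equation}

For $(a,b)$ generic, Lemma \ref{retraction} applied to $\varphi(u)\varphi(v)$ gives
\[(a\backslash\varphi)(u)\cdot(\varphi/b)(v)=(a\backslash\varphi)(\rho(u,v)).\]
So $\chi(x)\chi(y)=\chi(x*y)$ near $(0,0)$, with $*$ smooth. For $\psi(u)=\varphi(u)^{-1}$ we have $(\psi/a)(u)=(a\backslash\varphi)(u)^{-1}$. So by \eqref{universal}, $\chi(x)^{-1}=\chi(\iota(x))$ near $0$, with $\iota$ smooth.

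Since $x*0=x=0*x$, the derivative of $*$ at $(0,0)$ is addition, and $\iota'(0)=-1$. By strict differentiability, $|x*y-x|=|y|$ and $|\iota(x)|=|x|$ near $0$. Hence every small enough ball around $0$ is a group, and after rescaling $\chi$ we have (1).

Let $f:G\to H$ be a definable homomorphism, and let $\chi_H$ be constructed in the same way for $H$. For $b$ generic over all the data, $f\circ(b\backslash\varphi)=b\backslash(f\circ\varphi)$. So \eqref{universal} for $H$ gives $f\circ\chi\preceq\chi_H$. In particular each inner automorphism of $G$ is smooth near $1$ in the chart $\chi$.

The images of two charts $g\chi$ are disjoint or equal, and the transition maps have the form $x\mapsto c*x$. The identities
\[g\chi(x)\,h\chi(y)=gh\,(h^{-1}\chi(x)h)\,\chi(y),\qquad(g\chi(x))^{-1}=g^{-1}\,(g\chi(x)^{-1}g^{-1})\]
now prove (2). By translation, definable homomorphisms are smooth everywhere.

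Finally, let $\psi$ be a definable chart of another $r$-dimensional Lie structure. For generic $b$, the germ $b\backslash\psi$ is a chart at $1$ of that structure. Now \eqref{compare} also holds with $\varphi$ and $\psi$ interchanged, so $b\backslash\psi\sim\chi$. The two structures agree near $1$, hence everywhere.
\end{proof}

\begin{corollary}\label{correspondence}
Let $f,g:G\to H$ be definable homomorphisms of interpretable groups, and $Z=\{f=g\}$. Then $\dim_\fp Z=\dim\ker(f'(1)-g'(1))$, and $Z$ is open if and only if $f'(1)=g'(1)$.
\end{corollary}
\begin{proof}
The inclusion $Z\to G$ is continuous, so a ball of dimension $\dim_\fp Z$ injects definably into every neighborhood of $0$ in $\chi^{-1}(Z)$. By Fact \ref{AH}(1), $\dim_\fp Z$ is therefore the local dimension of $\chi^{-1}(Z)$ at $0$. Apply Fact \ref{AH}(3) in the charts, and note that a subgroup with interior is open.
\end{proof}

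Differentiating inner automorphisms gives a definable homomorphism
\[\Ad_\fp:G\to\GL_r(L_\fp).\]
By Corollary \ref{correspondence}, its kernel consists of the elements whose centralizer is open in the Lie structure over $L_\fp$.

\section{Curves and abelian normal subgroups}\label{curves}
In this section we show that, unless abelian normal subgroups intervene, a group that is not $RV$-internal has positive dimension over some $L_\fp$. The example to keep in mind is $\mathrm{SL}_2(\CO/\lambda^2\CO)$, in which the kernel of reduction modulo $\lambda$ is abelian.

\subsection{Maps that are constant modulo a square}
In this subsection $K$ is a monster model of residue characteristic $0$. Fix a small $K_0\prec K$, a group $G=X/E$ over $K_0$ with $X\sub K^n$, $n\geq1$, a nonzero $\lambda\in\CM\cap K_0$, and an integer $q\geq1$. Call $\mu\in\CO$ \emph{mild} if $|\mu|^q\geq|\lambda|$. A \emph{$\lambda$-map over $K_0$} is a pair $(S,a)$, where $a\in K^d$ is free over $K_0$, the map $S:P(a)\to G$ is $K_0^+$-definable, and $S_a$ is constant on the cosets of $\lambda^2\CO^d$.

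\begin{lemma}\label{translation}
Let $(S,a)$ be a $\lambda$-map over $K_0$, and let $A\supseteq K_0$ be small. There are a mild $\mu$, a $\lambda$-map $(R,b)$ over $K_0$ with $b$ free over $A$, and a matrix $T$ over $\CO$, such that
\begin{equation}\label{affine}
S_a(x)^{-1}S_a(x+\mu z)=R_b(Tz)R_b(0)^{-1}\qquad\text{for all }x,z\in\lambda\CO^d.
\end{equation}
In particular $y\mapsto S_a(0)^{-1}S_a(y)$ is a homomorphism on $\mu\lambda\CO^d$.
\end{lemma}
\begin{proof}
Let $\xi$ be the $RV$-parameters of $S$, and put $m=nq$. Choose realizations $(a^l,\xi^l)$ of $\tp(a\xi/K_0)$, for $l=m,\dots,1$, such that the type of each over $K_0$ and those of larger index is finitely satisfiable in $K_0$. Let $S^l$ be the corresponding conjugates of $S$. By Lemma \ref{heir} and downward induction, $(a^1,\dots,a^m)$ is free over $K_0$. Put
\[g(x^1,\dots,x^m)=S^1_{a^1}(x^1)\cdots S^m_{a^m}(x^m).\]
Let $W$ be the $\CO$-module of all $w\in\CO^{md}$ such that $g(x+uw)=g(x)$ for all $x\in\lambda\CO^{md}$ and $u\in\lambda\CO$. As $g$ is constant modulo $\lambda^2$, the module $W$ contains $\lambda\CO^{md}$ and the vectors $w^j$ of Proposition \ref{directions}.

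The square matrix with rows $w^j$ $(j\in J)$ and $\lambda e_i$ $(i\notin J)$ has determinant $\pm\lambda^k$ with $k\leq n$. Invertible row operations over the valuation ring $\CO$ make it upper triangular. One of its $m$ diagonal $d\times d$ blocks, say the $l$-th, then has determinant $\mu$ with $|\mu|^m\geq|\lambda|^n$. So $\mu$ is mild. Multiplying the rows of that block by its adjugate, we find a matrix $T$ over $\CO$ with $(0,\mu z,-Tz)\in W$ for all $z\in\CO^d$. Here $\mu z$ occupies the $l$-th block.

Let $b=(a^{l+1},\dots,a^m)$ and $R=S^{l+1}\cdots S^m$ (an empty product if $l=m$). For $x,z\in\lambda\CO^d$ we have $g(0,x+\mu z,0)=g(0,x,Tz)$. This is \eqref{affine} for $(S^l,a^l)$. Applying an automorphism over $K_0$, we may assume $(a^l,\xi^l)=(a,\xi)$.

The type of $(b,\xi^{l+1},\dots,\xi^m)$ over $K_0a\xi$ is an heir of its restriction to $K_0$, so it extends to an heir over $Aa\xi$. By Lemma \ref{heir}, a further automorphism over $K_0a\xi$ therefore makes $b$ free over $A$. These automorphisms may move $\mu$ and $T$, but they preserve mildness. The last assertion holds because the right side of \eqref{affine} does not involve $x$.
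\end{proof}

\begin{proposition}\label{commute}
Let $(S,a)$ be a $\lambda$-map over $K_0$, and suppose $|u|\leq|\mu^2\lambda|$ for every mild $\mu$. Then $\theta(y)=S_a(0)^{-1}S_a(y)$ is a homomorphism on $u\CO^d$, and the union of the $G$-conjugates of its image is commutative.
\end{proposition}
\begin{proof}
By Lemma \ref{translation}, $\theta$ is a homomorphism. Let $c\in G$ and $y,y'\in u\CO^d$. We show that $\theta(y)$ commutes with $c\theta(y')c^{-1}$.

Take a small model $K_1\supseteq K_0$ over which $c$ is defined. Apply Lemma \ref{translation} with $A=K_1$, obtaining $\mu,R,b,T$. Apply it again with $A=K_1b$, obtaining $\mu',R',b',T'$. Then $(b,b')$ is free over $K_1$, so
\[Q(x,x')=R_b(x)^{-1}\,c\,R'_{b'}(x')\]
comes from a $\lambda$-map over $K_1$. By the lemma over $K_1$, the map $\Theta=Q(0,0)^{-1}Q$ is a homomorphism on the tuples from $\nu\lambda\CO$, for some mild $\nu$.

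By the hypothesis on $u$, the tuples $z=y/\mu$ and $z'=y'/\mu'$ lie in $\nu\lambda\CO^d$. By \eqref{affine}, $R_b(Tz)=\theta(y)R_b(0)$ and $R'_{b'}(T'z')=\theta(y')R'_{b'}(0)$. With $k=cR'_{b'}(0)$ we get
\[\Theta(Tz,0)=k^{-1}\theta(y)^{-1}k,\qquad\Theta(0,T'z')=k^{-1}\,c\theta(y')c^{-1}\,k.\]
These two elements commute, since the domain of $\Theta$ is abelian.
\end{proof}

\subsection{The ideal of a curve}
We return to our standing assumptions on $K$. For a definable map $f$ on $K$ or on $\CO$, let $I_f(x)$ be the $\CO$-module of those $u$ such that $f$ is defined and constant on $x+u\CO$. Membership of $u$ in $I_f(x)$ depends only on $\rv(u)$, so Fact \ref{hmin}(1) applies to the family $I_f(x)$.

\begin{definition}
A \emph{curve} in an interpretable set $Y$ is a definable $f:\CO\to Y$ such that $I_f(x)$ does not depend on $x$. We call this module the \emph{ideal} of $f$. The curve is \emph{deep} if its ideal is properly contained in $\fn$.
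\end{definition}

\begin{lemma}\label{shallow}
Suppose $K$ is a monster model and $Y$ has no deep curve. Let $f:K\to Y$ be $A^+$-definable and $f(b)\notin\dcl(A^+)$. Then the residue characteristic is $0$, the ideal $\CM=t\CO$ is principal, and there is $c\in\acl(A)$ such that $b-c$ is free over $A$ and $I_f(b)=t^2(b-c)\CO$.
\end{lemma}
\begin{proof}
By Fact \ref{hmin}(2), $b\notin\acl(A)$. For $c'\in\acl(A)$ and $N'\geq1$, the ball $b+N'(b-c')\CM$ is $A^+$-definable, so $f$ is not constant on it. Thus
\begin{equation}\label{notconstant}
I_f(b)\subsetneq N'(b-c')\CM.
\end{equation}
Take $C\neq\emptyset$ and $N$ as in Fact \ref{hmin}(1) for the family $I_f(x)$. Let $c\in C$ be nearest to $b$, and put $I=(b-c)^{-1}I_f(b)$. As $I$ is definable, \eqref{notconstant} gives $I\subsetneq\fn$.

For nonzero $\mu\in N\CM$, the map $x\mapsto f(b+\mu(b-c)x)$ is a curve with ideal $\CO\cap\mu^{-1}I$. It is not deep, so $\mu\fn\sub I$. In residue characteristic $p>0$, taking $\mu=Np$ gives $\fn\sub I$, a contradiction. So the residue characteristic is $0$, and $\CM\cdot\CM\sub I\subsetneq\CM$. A nonprincipal maximal ideal equals its square, so $\CM=t\CO$ and $I=t^2\CO$.

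Finally, if $c'\in\acl(A)$ and $|b-c'|<|b-c|$, then $(b-c')\CM\sub I_f(b)$, contrary to \eqref{notconstant}. Hence $b-c$ is free over $A$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $G$ be an interpretable group, and let $H$ be a definable subgroup that has finite intersection with every definable abelian normal subgroup of $G$.
\begin{enumerate}
\item The ideal of every deep curve in $H$ is an admissible prime $\fp$, and $\dim_\fp H>0$.
\item If $H$ has no deep curve then $H$ is $RV$-internal.
\end{enumerate}
\end{proposition}
\begin{proof}
By $\aleph_0$-saturation, the hypothesis passes to elementary extensions, as does the absence of deep curves. The double centralizer of a commutative set closed under conjugation is an abelian normal subgroup containing it. So the following holds in all elementary extensions:
\begin{quote}
$(*)$\quad If $D\sub H$ is definable and the union of its $G$-conjugates is commutative, then $D$ is finite.
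\end{quote}

(1) Let $f$ be a deep curve with ideal $I$, and let $\fq\sub\fn$ be the radical of $I$, a prime ideal. Suppose $I\neq\fq$. Put $I'=\{z:z\CO_\fq\sub I\}$. This is an ideal of $\CO_\fq$ with $I\fq\sub I'\sub I$, so it has radical $\fq$ and differs from $\fq$.

Let $v$ be the valuation of $\CO_\fq$, written additively, and take $z_0\in\fq\setminus I'$. Every element of $\fq$ has a power in $I'$, so every positive value has a multiple exceeding $v(z_0)$. Hence the convex subgroup $\Delta$ generated by $v(z_0)$ is archimedean. Embed it in $\mathbb R$, and let $\rho=\inf(v(I')\cap\Delta)>0$. Choose $\lambda,u\in\fq$ and $q\geq1$ as follows.
\begin{itemize}
\item If $\Delta$ is dense, take $\rho/2<v(\lambda)<v(u)<\rho$, and $q$ with $(1+2/q)v(\lambda)\leq v(u)$.
\item If $\Delta=\Zz$, then $\rho\geq2$. Take $v(\lambda)=v(u)=\rho-1$ and $q=\rho$, so that mild elements are units of $\CO_\fq$.
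\end{itemize}
In both cases $\lambda^2\CO_\fq\sub I$, $u\CO_\fq\not\sub I$, and $u$ satisfies the hypothesis of Proposition \ref{commute} for the valuation $v$. These are first order conditions, so they persist in $K^\fq$.

In $K^\fq$ take $a\in\CO^\times$ free over a small model containing the data. Then $(f,a)$ is a $\lambda$-map, and Proposition \ref{commute} applies to $\theta(y)=f(a)^{-1}f(a+ay)$ on $u\CO_\fq$. This homomorphism is nontrivial and its domain is divisible, so its image is infinite. By saturation, $D=\theta(u'\CO)$ is infinite for some $u'\in u\CO_\fq$. The set $D$ is definable in the original language, contradicting $(*)$.

So $\fp=I$ is prime, hence admissible. The map $\CO/\fp\to H$ induced by $f$ is constant on no ball, so its fibers have dimension $0$. By Lemma \ref{slice}, $\dim_\fp H>0$.

(2) We may assume that $K$ is a monster model. Let $K_0$ be a small model over which $G$ and $H$ are defined. If $H\sub\dcl(K_0^+)$, then $H$ is $RV$-internal by compactness. Otherwise take $h\in H\setminus\dcl(K_0^+)$, and $a\in K^d$ with $h\in\dcl((K_0a)^+)$ and $d\geq1$ minimal.

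By minimality, Lemma \ref{shallow} applies to each $a_i$ over $A_i=K_0\cup\{a_j:j\neq i\}$. So the residue characteristic is $0$, and $\CM=t\CO$ with $t\in K_0$. For $i=1,\dots,d$ in turn, replace $a_i$ by the element $a_i-c$ given by that lemma. This does not change $\dcl((K_0a)^+)$. At the end each $a_i$ is free over $K_0a_1\dots a_{i-1}$, so $a$ is free over $K_0$.

Write $h=S(a)$, with $S:K^d\to H$ definable over $K_0^+$. Apply Lemma \ref{shallow} once more, to $S$ as a function of its $i$-th variable. By freeness $|a_i-c|\geq|a_i|$ for all $c\in\acl(A_i)$, so $S$ is constant on $a+t^2a_i\CO e_i$. By Lemma \ref{type} the same holds at every point of $P(a)$. Thus $(S,a)$ is a $t$-map over $K_0$.

Apply Proposition \ref{commute} with $\lambda=u=t$ and $q=2$, for which mild elements are units. The homomorphism $\theta$ is defined on all of $\CM^d$. It is nontrivial, because $h\notin\dcl(K_0^+)$ prevents $S$ from being constant on $P(a)$. Its image is divisible, hence infinite, contradicting $(*)$.
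\end{proof}

\section{Interpretable fields}\label{fields-section}
In this section we prove Theorem \ref{T2}. Commutativity plays no role, so we state it for division rings.

\begin{proposition}\label{fields}
Let $F$ be a division ring interpretable in a $1$-h-minimal field, not necessarily saturated. Either $F$ is $RV$-internal, or $F$ is definably isomorphic to a finite dimensional $L_\fp$-algebra for some admissible $\fp$. The two cases are exclusive, and $\fp$ is unique.
\end{proposition}
\begin{proof}
Each alternative is witnessed by a first order condition on parameters, so we may assume that $K$ is $\aleph_0$-saturated. Let $G=\GL_2(F)$, and let $H\cong(F,+)$ be its upper unitriangular subgroup. The conjugate matrices
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$
commute only if $x^2=0$. So $H$ meets every abelian normal subgroup trivially. If $F$ is not $RV$-internal, Proposition \ref{dichotomy} gives an admissible $\fp$ with $r=\dim_\fp F>0$. Put $L=L_\fp$.

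We now argue as in \cite{OPP} and \cite[\S7]{AH}. For $c\in F$, the map $x\mapsto cx$ is a definable endomorphism of $(F,+)$, hence smooth by Proposition \ref{lie}. Let $\delta(c)\in M_r(L)$ be its derivative at $0$. The map $\delta$ is definable, and $\delta(1)=1$. It is multiplicative by the chain rule, and additive because the derivative of the group law is addition. So $\delta$ is a ring embedding. The scalar matrices in $\delta(F)$ form a definable subfield of $L$. This subfield is infinite, so it contains a ball, so it is $L$. Thus $\delta(F)$ is an $L$-subalgebra of $M_r(L)$.

The cases are exclusive by Lemma \ref{bounds}(2). If $\fp\subsetneq\fq$ are admissible, then for the valuation ring $\CO_\fq$ the prime $\fp$ is still admissible, while $L_\fq$ is $RV$-internal. Uniqueness follows from the same lemma.
\end{proof}

\begin{corollary}\label{laurent}
Let $k$ be a field of characteristic $0$. A field $F$ interpretable in the pure valued field $k((t))$ is definably isomorphic to a finite extension of $k((t))$ or to a field interpretable in the pure field $k$.
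\end{corollary}
\begin{proof}
The only admissible prime is $0$, so we may assume that $F$ is $RV$-internal. Add the usual angular component map, obtaining a definable surjection $\pi:k^l\times\Zz^l\to F$. Each $\pi(\cdot,y)$ is definable in the original language, using $t$. By \cite{Pas}, every definable subset of $k^a\times\Zz^b$ is a finite union of products of a set definable in the field $k$ and a Presburger set.

In particular, the maps $\pi(x,\cdot)$ induce only finitely many equivalence relations on $\Zz^l$. If each has finitely many classes, then finitely many of the maps $\pi(\cdot,y)$ cover $F$, and we are done. Otherwise one of these relations has an infinite Presburger transversal. It contains an infinite arithmetic progression, so there is a definable injection $\tau:\Nn\to F^\times$.

Take $m>2l$ and put $g(n)=(\sum_i\tau(n_i),\prod_i\tau(n_i))$ for $n\in\Nn^m$. Decompose the relation $g(n)=(\pi(x,y),\pi(x',y'))$ into products, and use definable choice in $\Zz$. This partitions $\Nn^m$ into finitely many Presburger sets, on each of which $g$ factors through a Presburger function to $\Zz^{2l}$. By Presburger quantifier elimination, for some $N\geq1$ there is a translate $U$ of an open cone such that $g$ factors through an affine map to $\Qq^{2l}$ on $U\cap N\Zz^m$.

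Choose $w\in N\Zz^m$ in the kernel of its linear part, with $w_j\neq0$ for some $j$. For $n$ far inside $U$ we have $g(n+w)=g(n)$ and $g(n+w_je_j+w)=g(n+w_je_j)$. Comparing these equations shows that $\tau(n_j)$, $\tau(n_j+w_j)$, $\tau(n_j+2w_j)$ form both an arithmetic and a geometric progression. They are therefore equal, a contradiction.
\end{proof}

\section{Definably semisimple groups}\label{semisimple-section}
In this section we prove Theorem \ref{T3}. The main point is that centralizers which are open all contain one fixed neighborhood of the identity.

\begin{lemma}\label{ramsey}
Let $\epsilon\in\fn$. If finitely many definable sets cover $\CO^r$, one of them contains a coset of $\epsilon\CO^r$.
\end{lemma}
\begin{proof}
The statement is first order, so we check it in $K^\fn$. If $a\in(\CO^\times)^r$ is free there over the parameters, Lemma \ref{type} shows that one of the sets contains $P(a)\supseteq a+\epsilon\CO^r$.
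\end{proof}

\begin{proposition}\label{semisimple}
Let $G$ be an interpretable definably semisimple group. Let $\Pi$ be the set of admissible $\fp$ with $\dim_\fp G>0$. Then $\Pi$ is finite, and $G_0=\bigcap_{\fp\in\Pi}\ker\Ad_\fp$ is the largest $RV$-internal definable normal subgroup of $G$.
\end{proposition}
\begin{proof}
The set $\Pi$ is finite by Lemma \ref{bounds}(3). Suppose that $g$ lies in an $RV$-internal definable normal subgroup, and let $\chi$ be the chart of $G$ over $L_\fp$. By Lemmas \ref{bounds}(2) and \ref{slice}, the map $x\mapsto\chi(x)g\chi(x)^{-1}$ has a fiber with interior. So the centralizer of $g$ is open, for every $\fp$, and $g\in G_0$.

Suppose that $G_0$ is not $RV$-internal. By Proposition \ref{dichotomy}, the ideal of every deep curve in $G_0$ belongs to $\Pi$, and $r=\dim_\fp G_0>0$ for some $\fp\in\Pi$. Put $L=L_\fp$, and now let $\chi:\CO_L^r\to G_0$ be given by Proposition \ref{lie}. Choose $\epsilon\in\fn\setminus\fp$ lying in every member of $\Pi$ that properly contains $\fp$. We show that $\chi(\bar\epsilon^3\CO_L^r)$ is central in $G_0$. The center of $G_0$ is then an infinite definable abelian normal subgroup of $G$, a contradiction.

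Fix $g\in G_0$, and put $h(x)=\chi(\bar x)g\chi(\bar x)^{-1}$ for $x\in\CO^r$. By Proposition \ref{lie}(1), the following are equivalent for $\delta\in\CO\setminus\fp$:
\begin{itemize}
\item $\chi(\bar\delta\CO_L^r)$ centralizes $g$;
\item $h$ is constant on some coset of $\delta\CO^r$;
\item $h$ is constant on every coset of $\delta\CO^r$.
\end{itemize}
They hold for some $\delta$, since the centralizer of $g$ is open in $G$ and the inclusion $G_0\to G$ is continuous. We must prove them for $\epsilon^3$.

Let $Z_i$ be the set of $x$ such that $h$ is not constant on $x+\epsilon^3\CO e_i$. Suppose $Z_i\supseteq x+\epsilon\CO^r$, and put $f(z)=h(x+\epsilon ze_i)$ for $z\in\CO$. By Fact \ref{hmin}(1), $I_f$ is constant on some coset $z_0+\fn$. So $z\mapsto f(z_0+\epsilon z)$ is a curve in $G_0$. Its ideal contains $\delta$ but not $\epsilon$. Hence the curve is deep, and its ideal is a member of $\Pi$ that properly contains $\fp$ and omits $\epsilon$. This contradicts the choice of $\epsilon$.

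By Lemma \ref{ramsey}, the complement of $\bigcup_iZ_i$ therefore contains a coset of $\epsilon\CO^r$. Changing one coordinate at a time, we see that $h$ is constant on a coset of $\epsilon^3\CO^r$, as required.
\end{proof}

For a semisimple algebraic group $\mathbf H$ over $L$, let $\mathbf H(L)^+$ be the subgroup generated by the unipotent elements of $\mathbf H(L)$. We use the following case of \cite[Theorem 1.0.1(i)]{GHM}. If $L$ is henselian and $1$-h-minimal, then every infinite nonabelian definably simple group definable in a power of $L$ is definably isomorphic to a group between $\mathbf H(L)^+$ and $\mathbf H(L)$, for some semisimple, almost $L$-simple, $L$-isotropic $\mathbf H$.

\begin{corollary}\label{simple}
Let $G$ be a nonabelian definably simple group interpretable in a henselian $1$-h-minimal field $K$. Either $G$ is $RV$-internal, or there are an admissible $\fp$ and a semisimple, almost $L_\fp$-simple, $L_\fp$-isotropic group $\mathbf H$ such that $G$ is definably isomorphic to a group between $\mathbf H(L_\fp)^+$ and $\mathbf H(L_\fp)$.
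\end{corollary}
\begin{proof}
Definable simplicity passes to an $\aleph_0$-saturated elementary extension. There, by Proposition \ref{semisimple}, either $G$ is $RV$-internal or some $\Ad_\fp$ is injective. In the second case the existence of a definable embedding into some $\GL_r(L_\fp)$ descends to $K$. The image is definable and definably simple in some $(L_\fp)_A$, which is henselian and $1$-h-minimal. Apply the quoted theorem.
\end{proof}

\section{Two examples}\label{examples}
We finish by showing that two results of \cite{AH} on definable groups are sharp.

\begin{example}\label{elliptic}
Let $K$ be a saturated pure algebraically closed valued field of residue characteristic $0$, and let $E$ be the elliptic curve $y^2=x^3-x$. Then $E(K)$ is not a finite union of definable sets that inject definably into $K$. In particular it has no finite definable atlas.

Suppose it were such a union, defined over a small model $K_0$ with residue field $k_0$. Take $(x,y)\in E(K)$ with $x\in\CO$ having residue transcendental over $k_0$. Then $(x,y)$ is interdefinable over $K_0$ with some $b\in K$. In this theory the definable closure of a subfield is its henselization, so $K_0(b)$ and $K_0(x,y)$ have the same residue field. This is the function field of $E$ over $k_0$, which has genus one.

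On the other hand, the residue field extension of $K_0(b)/K_0$ is transcendental, so the value group does not grow, by Abhyankar's inequality. Polynomials over $K_0$ split into linear factors, so some $(b-c)/d$ with $c,d\in K_0$ has transcendental residue. The valuation on $K_0(b)$ is then a Gauss valuation, and its residue field is rational over $k_0$, a contradiction.
\end{example}

One-dimensional definable groups are finite-by-abelian-by-finite \cite[\S8]{AH}. The next example shows that they need not be abelian-by-finite. It also gives a negative answer to the question, raised there, whether the center of a definable finite-by-abelian group has finite index.

\begin{example}
Let $K=\Qq((t))$, as a pure valued field. Enumerate the prime numbers as $p_0,p_1,\dots$, and for $x,y\in\Qq^\times$ put
\[\beta(x,y)=(-1)^{\sum_i v_{p_{2i}}(x)v_{p_{2i+1}}(y)}.\]
This bimultiplicative map is computable, hence definable in the field $\Qq$ by \cite{Rob}. Let $G=\CO^\times\times\{\pm1\}$, with product $(x,s)(y,s')=(xy,ss'\beta(\bar x,\bar y))$, where the bar denotes the residue in $\Qq$. Then $G$ is definable, one-dimensional and finite-by-abelian.

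Its commutator map induces a nondegenerate alternating form on the infinite $\mathbb F_2$-vector space $\Qq_{>0}/(\Qq_{>0})^2$. A subspace of finite codimension has finite orthogonal complement, so it cannot be isotropic. Hence $G$ has no abelian subgroup of finite index.
\end{example}

\begin{question}
In Theorem \ref{T3}, is $G_0$ a direct factor of $G$ up to finite index and finite kernel, as it is in the settings of \cite{HHP3}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} J. P. Acosta L\'opez and A. Hasson. On groups and fields definable in $1$-h-minimal fields. \emph{J. Inst. Math. Jussieu}, 24(1):203--248, 2025. Section numbers refer to arXiv:2303.01127.

\bibitem{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi. Hensel minimality I. \emph{Forum Math. Pi}, 10:e11, 2022.

\bibitem{CHRV} R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen. Hensel minimality II: Mixed characteristic and a diophantine application. \emph{Forum Math. Sigma}, 11, 2023. arXiv:2104.09475.

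\bibitem{GHM} J. Gismatullin, I. Halupczok and D. Macpherson. On simple groups definable in some valued fields. arXiv:2601.08423, 2026.

\bibitem{HHP1} Y. Halevi, A. Hasson and Y. Peterzil. Interpretable fields in various valued fields. \emph{Adv. Math.}, 404:108408, 2022.

\bibitem{HHP2} Y. Halevi, A. Hasson and Y. Peterzil. On groups interpretable in various valued fields. \emph{Selecta Math. (N.S.)}, 30(4), 2024.

\bibitem{HHP3} Y. Halevi, A. Hasson and Y. Peterzil. Semisimple groups interpretable in various valued fields. arXiv:2309.02727.

\bibitem{HR} E. Hrushovski and S. Rideau-Kikuchi. Valued fields, metastable groups. \emph{Selecta Math. (N.S.)}, 25(3):47, 2019.

\bibitem{Joh1} W. Johnson. Topologizing interpretable groups in $p$-adically closed fields. arXiv:2205.00749.

\bibitem{Joh2} W. Johnson. Definable groups and fields in t-minimal theories. arXiv:2605.06986, 2026.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay. On groups and rings definable in o-minimal expansions of real closed fields. \emph{Bull. London Math. Soc.}, 28(1):7--14, 1996.

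\bibitem{Pas} J. Pas. Uniform $p$-adic cell decomposition and local zeta functions. \emph{J. Reine Angew. Math.}, 399:137--172, 1989.

\bibitem{Pil1} A. Pillay. On groups and fields definable in o-minimal structures. \emph{J. Pure Appl. Algebra}, 53(3):239--255, 1988.

\bibitem{Pil2} A. Pillay. On fields definable in $\mathbf Q_p$. \emph{Arch. Math. Logic}, 29(1):1--7, 1989.

\bibitem{Rob} J. Robinson. Definability and decision problems in arithmetic. \emph{J. Symbolic Logic}, 14:98--114, 1949.

\end{thebibliography}
\end{document}
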